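\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\TTb}{\mathrm{T}\overline{\mathrm{T}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{result}{Result}

\title{Meromorphic Form Factors and Local Observables in $\TTb$-Deformed Integrable Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integrable quantum field theories deformed by $\TTb$ and its higher-spin analogues have exactly known scattering matrices, but their operator content is poorly understood. The available many-particle form factors have branch points, and it has remained open whether any non-trivial observable can be localised in a bounded region. Here we treat both problems for theories with one particle species and no bound states. We give the general meromorphic solution of the form factor equations in closed form. For the Ising model we obtain Pfaffian solutions, including an exactly conserved stress-energy tensor. For negative couplings their two-point functions converge and are logarithmic at short distances, rather than power-like. Finally, we prove that for the $\TTb$ deformation with the Hagedorn sign, bounded local observables exist in every sufficiently large double cone and generate a dense set of states from the vacuum. For the Ising model our bound on the required size is the Hagedorn length, up to a constant and a logarithm. All other deformations in the family violate the growth condition associated with locality.
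\end{abstract}

\section{Introduction}

The composite field $\TTb$, introduced by Zamolodchikov \cite{Zam}, generates an irrelevant deformation of two-dimensional field theory under which the spectrum and the $S$-matrix can be followed exactly \cite{SZ,CNST}. An integrable quantum field theory (IQFT) has a family of such deformations, labelled by the spins of its conserved charges. For a single particle of mass $m=1$ they change the two-body amplitude $S_0$ into
\beq
S(\theta)=S_0(\theta)\,e^{-i\delta(\theta)},\qquad \delta(\theta)=\sum_{s\in\mathcal S}\alpha_s\sinh(s\theta).\label{S}
\eeq
We take $\mathcal S$ to be a finite set of positive odd integers containing $1$, and the couplings to be real. The largest spin with a non-zero coupling is denoted by $s^*$. The $\TTb$ deformation proper has $s^*=1$, and we then write $\alpha=\alpha_1$. For $\alpha<0$ it produces Hagedorn behaviour at a length of order $\sqrt{|\alpha|}$. Such theories are closely related to two-dimensional gravity, and it has been argued that they lack local observables \cite{DFG,DGM}.

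The form factor program \cite{KW,Smirnov} for (\ref{S}) was developed by Castro-Alvaredo, Negro and Sailis, for the Ising model in \cite{CNS} and for interacting theories in \cite{CNS2}. They proposed closed formulae for all particle numbers. From these they concluded that two-point functions scale as powers of the distance for $\alpha<0$ and require a rapidity cut-off for $\alpha>0$. Later work has concentrated on the ambiguities of the minimal form factor \cite{CNSz,SCN}. The many-particle formulae contain square roots, and we shall see that these destroy analyticity even at real rapidities.

A second approach is operator-algebraic. Following Schroer \cite{Schroer}, one first constructs observables localised in wedges, and then asks whether opposite wedges that overlap share any observables. Buchholz and Lechner \cite{BL} showed that the modular nuclearity condition of \cite{BDL} is sufficient. It was verified in \cite{Lechner,AL}, above a minimal distance, for amplitudes with $S(0)=-1$ that are \emph{regular}, meaning bounded in a strip wider than the physical one. The factor $e^{-i\alpha\sinh\theta}$, known in this literature from \cite{GL}, is never regular. For the deformed free boson there is even a negative result: the algebras of lightlike segments are trivial \cite{LS}. The existence of observables in bounded regions is listed as an open question in the recent paper \cite{SCN26}.

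\medskip

We find all meromorphic solutions of the form factor equations for (\ref{S}), and we answer this question positively for $\TTb$ with $\alpha<0$. The undeformed amplitude may be any function of the form
\beq
S_0(\theta)=\varepsilon\prod_{p=1}^N\frac{B_p+i\sinh\theta}{B_p-i\sinh\theta},\qquad \varepsilon=\pm1,\qquad \re B_p>0,\label{S0}
\eeq
with the $B_p$ real or in conjugate pairs. This includes the free boson, the Ising, sinh-Gordon and staircase models, and their generalisations with several CDD factors.

\medskip

The plan of the paper is the following. In Section 2 we state the form factor equations and remove the minimal form factor. In Section 3 we solve the remaining recursion, first in general and then for the fields $\mu$, $\sigma$ and $\Theta$ of the Ising model. Section 4 deals with their two-point functions. In Section 5, which is largely independent of the previous two, we prove the existence of local observables. Section 6 contains our conclusions, and two auxiliary arguments are given in the Appendix.

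\section{The Form Factor Equations and their Analytic Structure}

Write $\theta_{ij}=\theta_i-\theta_j$. For a field with factor of local commutativity $\gamma=\pm1$, the form factors obey
\begin{align}
F_n(\ldots,\theta_i,\theta_{i+1},\ldots)&=S(\theta_i-\theta_{i+1})\,F_n(\ldots,\theta_{i+1},\theta_i,\ldots),\label{W1}\\
F_n(\theta_1+2\pi i,\theta_2,\ldots,\theta_n)&=\gamma\,F_n(\theta_2,\ldots,\theta_n,\theta_1),\label{W2}\\
\Res_{\bar\theta=\theta}F_{n+2}(\bar\theta+i\pi,\theta,\theta_1,\ldots,\theta_n)&=i\Big(1-\gamma\prod_{j=1}^nS(\theta-\theta_j)\Big)F_n(\theta_1,\ldots,\theta_n).\label{KRE}
\end{align}
By a \emph{solution} we mean a sequence of meromorphic functions satisfying these equations, such that $\hat F_n:=F_n\prod_{i<j}\cosh\frac{\theta_{ij}}2$ is holomorphic on the physical region
\beq
\mathcal T_n=\{\im\theta_1\ge\cdots\ge\im\theta_n\ge\im\theta_1-2\pi\}.
\eeq
This is the usual requirement that the only singularities there are simple kinematic poles.

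It is convenient to encode the amplitude in the entire function
\beq
d(\theta)=e^{\frac i2\delta(\theta)}\prod_{p=1}^N\Big(1-\frac{i\sinh\theta}{B_p}\Big),\qquad d(\theta\pm i\pi)=d(-\theta),\qquad S(\theta)=\varepsilon\,\frac{d(-\theta)}{d(\theta)}.\label{d}
\eeq
The minimal form factor of $\varepsilon S$ is the product of the factor $\varphi$ of \cite{CNS} and a standard integral:
\beq
f(\theta)=\varphi(\theta)\exp\Big[-\sum_{p=1}^N\int_{-\infty}^\infty\frac{dx}{2\pi}\,\frac{\log(1+B_p^{-1}\cosh x)}{\cosh(\theta-i\pi-x)}\Big],\qquad \varphi(\theta)=e^{\frac{\theta-i\pi}{2\pi}\delta(\theta)}.
\eeq
The integral is first defined for $|\im\theta-\pi|<\frac\pi2$. The logarithms are holomorphic in a strip slightly wider than $|\im x|\le\frac\pi2$, so a contour shift shows that $f$ is holomorphic and non-zero for $0\le\im\theta\le2\pi$. If we add the boundary values of the integral at $\im\theta=\frac\pi2$ and $\frac{3\pi}2$, only the residue of $1/\cosh$ survives. This gives the first of the relations
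\beq
f(\theta)f(\theta+i\pi)=\frac1{d(\theta)},\qquad f(2\pi i-\theta)=f(\theta),\qquad f(\theta)=\varepsilon S(\theta)f(-\theta),\label{f}
\eeq
and continues $f$ meromorphically to the whole plane. The second relation follows from $x\mapsto-x$, and the third from the other two.

Now set
\beq
F_n=G_n\prod_{i<j}f(\theta_{ij}),\qquad \zeta=\gamma\,\varepsilon^{n-1}.\label{FG}
\eeq
Even and odd particle numbers decouple, so the sign $\zeta$ may be regarded as fixed. By (\ref{f}), equations (\ref{W1}) and (\ref{W2}) say that $G_n$ is multiplied by $\varepsilon$ under a transposition and by $\zeta$ under $\theta_j\mapsto\theta_j+2\pi i$. We call such a function \emph{of type} $(\varepsilon,\zeta)$. These operations move any point of $\mathbb C^n$ into $\mathcal T_n$, so the analyticity requirement says that $G_n\prod_{i<j}\cosh\frac{\theta_{ij}}2$ is entire. Lastly, (\ref{KRE}) becomes
\beq
\Res_{\bar\theta=\theta}G_{n+2}(\bar\theta+i\pi,\theta,\theta_1,\ldots,\theta_n)=\frac i{f(i\pi)}\Big[\prod_{j=1}^nd(\theta-\theta_j)-\varepsilon\zeta\prod_{j=1}^nd(\theta_j-\theta)\Big]G_n.\label{rec}
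\eeq

The formulae of \cite{CNS} lie outside this class. For the Ising disorder field they give
\beq
G_4=-\langle\mu\rangle\sqrt{\prod_{i=1}^4\cos\Big(\frac12\sum_{j=1}^4\delta(\theta_{ij})\Big)}\;\prod_{i<j}\tanh\frac{\theta_{ij}}2.\label{old}
\eeq
At $(x,0,0,0)$ the radicand is $\cos\frac{3\delta(x)}2\cos^3\frac{\delta(x)}2$. This is positive at $x=0$ and negative when $|\delta(x)|=\frac\pi2$. Whichever branch is chosen, $G_4/\langle\mu\rangle$ is then real and non-zero on one open subset of $\mathbb R^4$, and imaginary and non-zero on another. No real-analytic function has this property.

\section{Solving the Recursion}

\subsection{The General Solution}

We look for a sum over pairings, in which each pair carries one kinematic pole. The pole is supplied by
\beq
\kappa(\theta)=\frac{i\tanh\frac\theta2}{2f(i\pi)}\quad\text{for }\zeta=1,\qquad\qquad \kappa(\theta)=-\frac1{2f(i\pi)\cosh\frac\theta2}\quad\text{for }\zeta=-1.
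\eeq
In both cases $\kappa(\theta+2\pi i)=\zeta\kappa(\theta)$, and the residue at $i\pi$ is $i/f(i\pi)$. According to (\ref{rec}), a pair sitting on its pole must produce one factor of $d$ for every other particle. For two pairs $(i,j)$ and $(k,l)$ this is achieved by
\beq
W_{ij,kl}=d(\theta_{jk})d(\theta_{jl})+d(\theta_{li})d(\theta_{lj})-d(\theta_{jl})d(\theta_{lj}),
\eeq
which is symmetric under exchange of the pairs. Indeed, if $\theta_i=\theta_j\pm i\pi$ then $d(\theta_{li})=d(\theta_{jl})$ by (\ref{d}). The last two terms cancel, leaving
\beq
W_{ij,kl}\big|_{\theta_i=\theta_j\pm i\pi}=d(\theta_{jk})d(\theta_{jl}).\label{Wred}
\eeq

Let $g_n$ be arbitrary entire functions of $n$ rapidities, of type $(\varepsilon,\zeta)$, and define
\beq
G_n=\sum_{\Pi}\varepsilon^{\Pi}\,g_{|U|}(\theta_U)\prod_{(i,j)\in\Pi}\Big[\kappa(\theta_{ij})\prod_{u\in U}d(\theta_{ju})\Big]\prod_{\{(i,j),(k,l)\}\subset\Pi}W_{ij,kl}.\label{general}
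\eeq
Here $\Pi=\{(i_1,j_1),\ldots,(i_p,j_p)\}$ runs over all sets of disjoint \emph{ordered} pairs in $\{1,\ldots,n\}$, including the empty set, and $U$ lists the unpaired indices. The sign $\varepsilon^\Pi$ equals $1$ or $\varepsilon$ according as the permutation $(i_1,j_1,\ldots,i_p,j_p,U)$ is even or odd.

A transposition of rapidities permutes the terms of (\ref{general}) and multiplies the sum by $\varepsilon$. In each term a given rapidity occurs in exactly one of the factors $\kappa$ and $g$, while $d$ and $W$ are entire and $2\pi i$-periodic. Thus $G_n$ has the right type and only the permitted poles.

Consider the residue at $\theta_1=\theta+i\pi$, $\theta_2=\theta$. Only terms containing $(1,2)$ or $(2,1)$ contribute. By (\ref{Wred}), those containing $(1,2)$ add up to
\beq
\frac i{f(i\pi)}\prod_{j>2}d(\theta-\theta_j)\;G_{n-2}(\theta_3,\ldots,\theta_n).
\eeq
In those containing $(2,1)$, each $d(\theta-\theta_j)$ is replaced by $d(\theta+i\pi-\theta_j)=d(\theta_j-\theta)$. The permutation gives an extra $\varepsilon$, and $\kappa(-i\pi-x)=\zeta\kappa(i\pi-x)$ gives an extra $-\zeta$. The two contributions reproduce (\ref{rec}).

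Conversely, take any solution and suppose that the $g_k$ with $k<n$ have been found. Subtract from $G_n$ all terms of (\ref{general}) with $\Pi\ne\emptyset$. By the calculation just made, the difference has no residue at $\theta_{12}=i\pi$. Being of type $(\varepsilon,\zeta)$, it has no poles at all, and it is the required $g_n$. We have shown the following.

\begin{result}
For any amplitude (\ref{S}), (\ref{S0}) and $\gamma=\pm1$, formulae (\ref{FG}) and (\ref{general}) define a linear bijection between sequences of entire functions $g_n$ of type $(\varepsilon,\zeta)$ and solutions of (\ref{W1})--(\ref{KRE}).
\end{result}

The space of data $g_n$ does not depend on the couplings. Any undeformed solution can therefore be deformed by keeping its $g_n$ fixed. The outcome is entire in the $\alpha_s$ and has the same Lorentz spin.

Labelling fields by the pole-free parts of their form factors goes back to \cite{CM,Koubek}. Other closed solutions are known for the undeformed sinh-Gordon model \cite{BK,FL}, and a related pairing ansatz for general amplitudes was suggested in \cite{Cadamuro}. The ingredient that makes (\ref{general}) work for every amplitude is the function $W$.

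\subsection{The Ising Model}

For $S_0=-1$ we have $f=\varphi$ and $f(i\pi)=1$, and there are more economical solutions. Let $I=\mathcal S\cup(-\mathcal S)$ and
\beq
P_s=\sum_{j=1}^ne^{s\theta_j},\qquad a_s=\frac{\alpha_{|s|}}{2|s|},\qquad \Lambda(\theta)=\sum_{s\in I}a_sP_{-s}e^{s\theta}.
\eeq
With $\eta(\theta)=\frac12\Lambda'(\theta)=\frac12\sum_j\delta(\theta-\theta_j)$, the right-hand side of (\ref{rec}) is
\beq
2i\cos\eta(\theta)\,G_n\quad\text{for }\zeta=1,\qquad\qquad -2\sin\eta(\theta)\,G_n\quad\text{for }\zeta=-1.\label{recI}
\eeq
All spins are odd, so a pair $(\theta+i\pi,\theta)$ drops out of every $P_s$. As far as the recursion is concerned, $\Lambda$ is thus a fixed function. Moreover $\Lambda(\theta+i\pi)=-\Lambda(\theta)$, so that
\beq
\xi_{ij}=\frac14\tanh\frac{\theta_{ij}}2\,\big[\Lambda(\theta_i)+\Lambda(\theta_j)\big]\quad\text{is entire, with}\quad \xi_{ij}\big|_{\theta_i=\theta_j+i\pi}=-\eta(\theta_j).\label{xi}
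\eeq

\subsubsection{The Order and Disorder Fields}

The fields $\mu$ ($n$ even, $\gamma=-1$) and $\sigma$ ($n$ odd, $\gamma=1$) both have $\zeta=1$. Set
\beq
G^\mu_n=\langle\mu\rangle\Pf Q,\qquad G_n^\sigma=F_1^\sigma\Pf\begin{pmatrix}Q&\one\\-\one^T&0\end{pmatrix},\qquad Q_{ij}=i\tanh\frac{\theta_{ij}}2\cos\xi_{ij},\label{musigma}
\eeq
where $\one=(1,\ldots,1)^T$. These functions are antisymmetric and periodic. At $\theta_{12}=i\pi$ the only singular entry above the diagonal is $Q_{12}$, with residue $2i\cos\eta(\theta_2)$. It multiplies the Pfaffian without the first two rows and columns, which on the pole is that of the remaining particles. This proves (\ref{recI}). At zero coupling, Schur's Pfaffian identity gives back the known products of $\tanh\frac{\theta_{ij}}2$ \cite{YZ}.

\subsubsection{The Stress-Energy Tensor}

Here $n$ is even and $\zeta=-1$, and the components must also satisfy the conservation law. Our construction is modelled on the description of the deformation as a field-dependent change of coordinates \cite{DGM,CNT,Cardy}, although the verification is purely algebraic.

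Introduce Grassmann generators $\chi_1,\ldots,\chi_n$, and identify an antisymmetric matrix $X$ with $\sum_{i<j}X_{ij}\chi_i\chi_j$. Let $[\,\cdot\,]$ denote the coefficient of $\chi_1\cdots\chi_n$, so that $[e^X]=\Pf X$. The rule $D_s\chi_j=e^{s\theta_j}\chi_j$ defines commuting derivations which treat functions of the rapidities as constants, and $[D_sX]=P_s[X]$. Define
\beq
V_{ij}=-\frac i4\,\frac{\sinh\frac{\theta_{ij}}2}{\cosh^2\frac{\theta_{ij}}2}\,\frac{\sin\xi_{ij}}{\xi_{ij}},\qquad w=-\sum_{s\in I}a_sP_{-s}D_sV,\qquad h^{st}=D_sD_tV.
\eeq
Each $D_s$ multiplies the $(i,j)$ entry by $e^{s\theta_i}+e^{s\theta_j}$, which vanishes at $\theta_{ij}=i\pi$. The entries of $h^{st}$ are therefore entire. On the other hand $w_{ij}=i\sin\xi_{ij}/\cosh\frac{\theta_{ij}}2$ has residue $-2\sin\eta(\theta_j)$. All these entries are antiperiodic in $\theta_i,\theta_j$ and periodic in the other rapidities. The argument used for (\ref{musigma}) then shows that $[Xe^w]$ is a solution for every polynomial $X$ in the $h^{st}$ with constant coefficients.

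The $h^{st}$ commute with each other. We can thus form the matrix $\mathsf M$, indexed by $I$, its adjugate $\mathsf C$, and the solutions $J^{st}$:
\beq
\mathsf M_{st}=\delta_{st}+a_th^{s,-t},\qquad \mathsf C\,\mathsf M=\det\mathsf M,\qquad J^{st}=2\pi\sum_{u\in I}\big[\mathsf C_{su}h^{ut}e^w\big].\label{J}
\eeq
We have $\mathsf M=1+h\mathsf A$ with $\mathsf A_{st}=a_s\delta_{s,-t}$. Both $h$ and $\mathsf A$ are symmetric, hence so is the terminating series $\mathsf Ch=\det\mathsf M\,(h-h\mathsf Ah+\cdots)$. Therefore $J^{st}=J^{ts}$.

Next, the identity $[D_u(Xe^w)]=P_u[Xe^w]$ can be rearranged as
\beq
\big[(D_uX)e^w\big]=\sum_{v\in I}P_v\big[X\,\mathsf M_{uv}\,e^w\big].\label{parts}
\eeq
Like any Jacobian matrix, $\mathsf M$ satisfies $D_u\mathsf M_{st}=D_s\mathsf M_{ut}$, which implies the Piola identity $\sum_uD_u\mathsf C_{su}=0$. Taking $X=\mathsf C_{su}D_tV$ in (\ref{parts}) and summing over $u$ gives
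\beq
J^{st}=2\pi P_s\big[\det\mathsf M\,(D_tV)\,e^w\big],\qquad\text{and hence}\qquad P_uJ^{st}=P_sJ^{ut}.\label{cons}
\eeq
For $s,t,u=\pm1$ this is the conservation law of a symmetric tensor, with spin $\pm2$ components $J^{\pm1,\pm1}$ and trace $G^\Theta_n=J^{1,-1}$. For two particles,
\beq
F_2^\Theta=-2\pi i\,\sinh\frac{\theta_{12}}2\;\frac{\sin\xi_{12}}{\xi_{12}}\;\varphi(\theta_{12}),\qquad F_2^\Theta(i\pi)=2\pi.\label{F2}
\eeq
At zero coupling $w=0$ and $\mathsf M=1$, so only this form factor survives, as it should. Our findings for the Ising model are as follows.

\begin{result}
For all couplings, (\ref{musigma}) and (\ref{J}) are solutions which reduce at zero coupling to the form factors of $\mu$, $\sigma$ and, for $s,t=\pm1$, the stress-energy tensor. The deformed tensor is symmetric, conserved for every particle number, and canonically normalised.
\end{result}

For the $\TTb$ deformation proper, (\ref{J}) simplifies to
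\beq
J^{\pm\pm}=2\pi\big[h^{\pm\pm}e^w\big],\qquad G_n^\Theta=2\pi\Big[\Big(h^{+-}+\frac\alpha2\big((h^{+-})^2-h^{++}h^{--}\big)\Big)e^w\Big].
\eeq
In this case $\xi_{12}=\frac\alpha2\sinh\theta_{12}$ for $n=2$. The two-particle form factors of $\mu$ and $\Theta$ are then those of \cite{CNS} with the absolute values removed.

\section{Two-Point Functions and their Asymptotics}

We stay with the Ising fields $\mu$, $\sigma$ and $\Theta$. Let $H=\sum_j\cosh\theta_j$ be the energy and $M=\sqrt{P_1P_{-1}}$ the invariant mass. For real rapidities,
\beq
M^2=n+2\sum_{i<j}\cosh\theta_{ij},\qquad n\le M\le H,\qquad e^{|\theta_{ij}|}\le M^2.\label{kin}
\eeq
After integration over the overall boost, the form factor series reads
\beq
\mathcal C(r)=\sum_n\frac1{n!}\int\frac{d^n\theta}{(2\pi)^n}|F_n|^2e^{-rH}=|F_0|^2+\int d\nu(M)\,K_0(rM),\label{C}
\eeq
where the spectral measure $\nu$ has the moments
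\beq
\int d\nu\,M^p=\sum_{n\ge1}\frac1{\pi\,n!}\int\frac{d^{n-1}\theta}{(2\pi)^{n-1}}\,M^p\,|F_n(\theta_1,\ldots,\theta_{n-1},0)|^2.\label{mom}
\eeq

For real rapidities, the entries of $Q$ and $w$ have modulus at most $1$. By Hadamard's inequality, an $n\times n$ Pfaffian of such entries has squared modulus at most $n^{n/2}$. The function $G_n^\Theta$ is a sum of $O(n^{2|I|})$ terms, each a sub-Pfaffian of $w$ times at most $|I|$ entries of the $h^{st}$. When $\theta_n=0$ these entries are bounded by a fixed power of $M$. For all three fields we conclude that
\beq
|G_n|^2\le c\,M^{p_0}\,n^{n/2},\label{Had}
\eeq
with $c$ and $p_0$ independent of $n\ge1$, and uniformly for bounded couplings.

\subsection{Negative Couplings: Logarithmic Behaviour}

Suppose that all $\alpha_s\le0$ and $\alpha_{s^*}<0$. Then $|\varphi(\theta)|^2=e^{\theta\delta(\theta)/\pi}\le1$. In (\ref{mom}) we keep only the factors $|\varphi(\theta_j-\theta_n)|^2$ and use $M\le n\prod_{j<n}\cosh\theta_j$. For every $p\ge0$ this yields
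\beq
\int d\nu\,M^p\le c\sum_{n\ge1}\frac{n^{\frac n2+p+p_0}}{n!}\Big(\int\frac{d\theta}{2\pi}\,e^{\theta\delta(\theta)/\pi}\cosh^{p+p_0}\theta\Big)^{n-1}<\infty.
\eeq
For all $x>0$ we have $|K_0(x)+\log\frac x2+\gamma_E|\le c\,x^2(1+|\log x|)$, where $\gamma_E$ is Euler's constant. Inserting this in (\ref{C}) gives the behaviour of the full series.

\begin{result}
For such couplings, (\ref{C}) converges for every $r>0$. As $r\to0$,
\beq
\mathcal C(r)=-Z\log r+Z'+O(r^2\log r),\qquad 0<Z=\int d\nu<\infty.\label{log}
\eeq
\end{result}

The expressions for $\mu$ and $\sigma$ in \cite{CNS} also satisfy (\ref{Had}). Their two-point functions therefore obey (\ref{log}) as well, rather than the power law inferred there. That inference used the decay of the cumulant integrands when one rapidity becomes large. However, when two pairs of particles are boosted apart, the four-particle integrand tends to a multiple of $|F_2(\theta_{12})F_2(\theta_{34})|^2$. It is not integrable, so the Bessel function cannot be expanded under the integral.

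\subsection{$\alpha>0$: Convergence without a Cut-off}

For $\TTb$ with $\alpha>0$, the relations (\ref{kin}) give $\prod_{i<j}|\varphi(\theta_{ij})|\le M^{2z}$, where $z=\alpha M^2/4\pi$. Multiply all form factors by
\beq
\mathcal N=\frac1{\Gamma(1+z)}\Big(\frac\alpha{4\pi e}\Big)^z.
\eeq
This is an entire function of $P_1P_{-1}$, equal to $1$ at the origin. It therefore preserves the form factor equations, the conservation law and the normalisation (\ref{F2}). Since $\Gamma(1+z)\ge(z/e)^z$, we have $\mathcal N\le M^{-2z}$, so the new $|F_n|^2$ are bounded by the right-hand side of (\ref{Had}).

Using $M^{p_0}\le c_re^{rH/2}$, the series (\ref{C}) is dominated by a multiple of $\sum_nn^{n/2}K_0(r/2)^n/n!$. It converges for every $r>0$. By dominated convergence it tends to the undeformed two-point function as $\alpha\to0$. Convergence can thus be arranged for either sign of $\alpha$, and it is not by itself a test of locality.

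\section{Local Observables}

\subsection{$\alpha>0$ and Higher Spins: An Obstruction}

Localisation in a bounded region restricts the growth of form factors at \emph{complex} rapidities to be exponential in the energy \cite{BC}. We express this as follows: for every $n$ and every $\lambda$ with $i\lambda$ in the interior of $\mathcal T_n$, there are constants $C,R$ such that
\beq
|\hat F_n(\theta+i\lambda)|\le C\,e^{RH(\theta)},\qquad\theta\in\mathbb R^n.\label{growth}
\eeq

Suppose that $s^*\ge3$, or that $s^*=1$ and $\alpha>0$. We can then choose $\pi>y_1>\cdots>y_n>0$ with $\alpha_{s^*}\sin(s^*y_j)>0$. For $z_j=x_j+iy_j$ and real $\theta$, equations (\ref{W1}) and (\ref{KRE}) give
\beq
|\hat F_{n+2}(\theta+i\pi,z_1,\ldots,z_n,\theta)|=\frac{|\hat F_n(z)|}{2^{n+1}}\,\Big|\prod_{j=1}^nS(z_j-\theta)-\gamma\Big|\prod_{j=1}^n|\sinh(z_j-\theta)|.
\eeq
As $\theta\to-\infty$,
\beq
\log\Big|\prod_jS(z_j-\theta)\Big|\sim\frac12\,e^{s^*|\theta|}\sum_j\alpha_{s^*}\sin(s^*y_j)\,e^{s^*x_j}.
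\eeq
For all sufficiently large $x_j$ this exceeds the exponent $Re^{|\theta|}+O(1)$ allowed by (\ref{growth}). Hence $\hat F_n(z)=0$ for these $x_j$, and so everywhere. We obtain a form factor version of the familiar causality constraint on $S$.

\begin{result}
If $s^*\ge3$, or $s^*=1$ and $\alpha>0$, every solution obeying (\ref{growth}) has $F_n=0$ for all $n\ge1$.
\end{result}

\subsection{$\alpha<0$: Wedge Algebras}

There remains $S(\theta)=S_0(\theta)e^{-i\alpha\sinh\theta}$ with $\alpha\le0$. This amplitude is bounded in the physical strip, so the construction of \cite[Sec.~3]{Lechner} applies. It provides a Fock space of $S$-symmetric wave functions with vacuum $\Omega$, and a von Neumann algebra $\cR_0$ of observables in the right wedge. Let $\cR_x$ be its translate by $x$ in space. The algebra of the double cone with base $(x,y)$ is
\beq
\cA(x,y)=\cR_x\cap\cR_y',
\eeq
where the prime denotes the commutant. Algebras of spacelike separated double cones commute by construction. The question is whether they contain anything besides multiples of the identity.

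For $A\in\cR_0$ let $\psi_n=\overline{(A^*\Omega)_n}\in L^2(\mathbb R^n)$. Up to normalisation this is the $n$-particle form factor of $A$. It is linear in $A$ and obeys (\ref{W1}). Translating $A$ by $x$ multiplies it by $e^{ix\sum_j\sinh\theta_j}$. We shall use three published facts, none of which assumes regularity.

\begin{itemize}
\item[(a)] The vacuum is cyclic and separating for $\cR_0$, and the modular group $\Delta^{it}$ acts by boosts \cite{BL}. Consequently $\|\psi_n(\,\cdot+iy\one)\|_2\le\|A\|$ for $0\le y\le\pi$.

\item[(b)] The function $\psi_n$ is the boundary value, as a tempered distribution, of a function holomorphic in the tube over $\pi>\lambda_1>\cdots>\lambda_n>0$. With a numerical constant $c$,
\beq
|\psi_n(\theta+i\lambda)|\le\Big(\frac c{\ell(\lambda)}\Big)^{n/2}\|A\|,\qquad \ell(\lambda)=\min_j\Big\{\pi-\lambda_1,\frac{\lambda_j-\lambda_{j+1}}2,\lambda_n\Big\}.\label{tube}
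\eeq
See \cite[Sec.~4]{Lechner} and \cite[Sec.~5.2]{thesis}. We do not use the later estimates outside this tube, which require regularity and were corrected in \cite{AL}.

\item[(c)] Suppose that for some $r>0$ the map
\beq
\Xi_r:\ A\longmapsto\bigoplus_ne^{-rH}\,\psi_n\big(\cdot+\tfrac{i\pi}2\one\big)
\eeq
is nuclear, that is, a sum of rank-one maps with summable norms. Then $\cR_0'\vee\cR_r$ is naturally isomorphic to $\cR_0'\otimes\cR_r$, the algebra $\cA(0,r)$ is a type III factor, and the algebras $\cA(0,y)$ with $y>0$ generate $\cR_0$ \cite{BDL,BL}, \cite[Sec.~2]{Lechner}. Up to conjugations, $\Xi_r$ is the map $A\mapsto\Delta^{1/4}U(r)A\Omega$ of those papers, with $U(r)$ the translation. Their proofs of these statements use a single value of $r$.
\end{itemize}

\subsection{$\alpha<0$: The Nuclearity Estimate}

As in \cite{Lechner,AL}, we shall remove the scattering phase from $\psi_n$ and continue the result to a small cube of imaginary parts around $\frac\pi2\one$. The obstacle is that the phase is unbounded on every such cube. We overcome it by treating each energy $E$ separately, with a Gaussian energy cut-off and a cube of size proportional to $1/E$. Both the cut-off and the number of relevant states then cost only a factor exponential in $E$, which $e^{-rH}$ can absorb.

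Choose $y_0>0$ such that $S_0$ has no zeros or poles for $|\im\theta|\le y_0$, and let $b_0$ be the supremum of $|S_0'/S_0|$ on this strip. There we can write
\beq
S(\theta)=\varepsilon\,e^{2i\rho(\theta)},\qquad |\rho'(\theta)|\le\frac b2\cosh(\re\theta),\qquad b=|\alpha|+b_0,\label{rho}
\eeq
with $\rho$ odd, and real on the real axis. Fix $\tau>0$ and $0<\beta\le1$, taking $\beta=1$ if $\varepsilon=+1$. Let $E_0$ be an integer with $\tau/E_0\le\min\{\frac13,\frac{y_0}\pi\}$. In the first three steps we fix
\beq
E\ge E_0,\qquad t=\frac\tau E,\qquad 1\le n\le E,\qquad\|A\|\le1.
\eeq

For $u\in L^2(\mathbb R^n)$ with Fourier transform $\hat u(k)$, put $N_u(\lambda)=\|e^{-\lambda\cdot k}\hat u\|_2$. By the Paley--Wiener theorem, this is the $L^2$ norm of the continuation $u(\,\cdot+i\lambda)$. By H\"older's inequality, $\log N_u$ is convex.

\subsubsection{Interpolation inside the Tube}

Let $u=e^{-\beta H}\psi_n(\,\cdot+\frac{i\pi}2\one)$. Applying (a) to the translate of $A$ by $\beta$ gives
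\beq
N_u(y\one)\le1\qquad\text{for }|y|\le\tfrac\pi2.\label{diag}
\eeq
Now take $\lambda^*_j=\frac\pi2-\frac{\pi j}{n+1}$. The point $\frac\pi2\one+\lambda^*$ has $\ell\ge\frac\pi{4n}$, and $\cos\lambda_j^*\ge\frac1n$. From (\ref{tube}) and $\int e^{-2\beta\cosh\theta/n}\,d\theta\le n/\beta$ we get $N_u(\lambda^*)\le(c_\beta n)^n$, where $c_\beta\ge1$ depends only on $\beta$. This is a crude bound, but we only need to go a fraction $t$ of the way. Convexity between $0$ and $\lambda^*$ gives
\beq
N_u(t\lambda^*)\le(c_\beta n)^{tn}\le(c_\beta E)^\tau.\label{interp}
\eeq

\subsubsection{Removing the Scattering Phase}

Define
\beq
v=e^{-\frac\pi2btH^2}\,Y\,u,\qquad Y=\prod_{i<j}e^{-i\rho(\theta_{ij})}.
\eeq
Since $u$ obeys (\ref{W1}), the function $v$ is symmetric for $\varepsilon=1$ and antisymmetric for $\varepsilon=-1$. Let $\theta$ be real and $|\lambda_j|\le\frac{\pi t}2$. By (\ref{rho}) and (\ref{kin}),
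\beq
\log|Y(\theta+i\lambda)|\le\frac{\pi bt}2\sum_{i<j}\cosh\theta_{ij}\le\frac{\pi bt}4H(\theta)^2.
\eeq
The real part of $H(\theta+i\lambda)$ is at least $H(\theta)\cos\frac{\pi t}2$, and its imaginary part is at most $H(\theta)\sin\frac{\pi t}2$ in modulus. Hence
\beq
\re\big[H(\theta+i\lambda)^2\big]\ge\cos(\pi t)\,H(\theta)^2\ge\tfrac12H(\theta)^2.
\eeq
The factor multiplying $u$ is therefore holomorphic and bounded by $1$ on the tube over this cube. It follows that $N_v\le N_u$ on the cube. By (\ref{diag}), (\ref{interp}) and the symmetry of $v$, the bound
\beq
N_v(\lambda)\le(c_\beta E)^\tau\label{Nv}
\eeq
holds at $\pm\frac{\pi t}2\one$ and at all permutations of $t\lambda^*$. It then holds on the convex hull of these points.

\subsubsection{Filling a Cube}

This convex hull contains the cube $[-q,q]^n$ with $q=\frac{\pi t}{16}$. To see this, write a point of the cube as $\lambda=\bar\lambda\one+\lambda'$ with $\sum_j\lambda'_j=0$. For any set $L$ of $l$ indices,
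\beq
\sum_{j\in L}2\lambda_j'=\frac2n\sum_{j\in L,\ i\notin L}(\lambda_j-\lambda_i)\le\frac{\pi t}4\,\frac{l(n-l)}n\le\frac{\pi t}2\,\frac{l(n-l)}{n+1}=\sum_{j=1}^lt\lambda_j^*.
\eeq
Thus $2\lambda'$ is majorised by $t\lambda^*$, and so is a convex combination of its permutations \cite{Rado}. The point $\lambda$ lies midway between $2\lambda'$ and $2\bar\lambda\one$, and $|2\bar\lambda|\le\frac{\pi t}2$. This proves the claim.

Let $\tilde v$ have Fourier transform $e^{q\sum_j|k_j|}\hat v$. It has the same symmetry as $v$ and is linear in $A$. Summing the square of (\ref{Nv}) over the $2^n$ corners of the cube, we find
\beq
\|\tilde v\|_2\le2^{n/2}(c_\beta E)^\tau.\label{vt}
\eeq

\subsubsection{Summing over Energies}

For an integer $E>E_0$, let $\Xi_{r,E}$ be $\Xi_r$ followed by the projection $\mathsf P_E$ onto $E-1<H\le E$. Only $1\le n\le E$ contribute. Unwinding the definitions, its $n$-particle component is
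\beq
\mathsf P_E\,Y^{-1}\,e^{-(r-2\beta)H+\frac\pi2btH^2}\;K^{\otimes n}\,\tilde v,\qquad K=e^{-\beta\cosh\theta}\,e^{-q|k|},\label{fact}
\eeq
where $K$ acts on $L^2(\mathbb R)$ and $k=-i\partial_\theta$. This is a product of three maps. The first, $A\mapsto\tilde v$, is bounded by (\ref{vt}). The second is the restriction $K^{\otimes n}_\varepsilon$ of $K^{\otimes n}$ to symmetric or antisymmetric functions. In Appendix A.1 we show that its trace norm satisfies
\beq
\sum_n2^{n/2}\,\|K_\varepsilon^{\otimes n}\|_1\le\exp\Big(\frac{c_0E}\tau\log\frac2\beta\Big),\label{trace}
\eeq
with a numerical constant $c_0$. The third is a multiplication operator. For $r>2\beta$ its norm is at most $e^{-(r-2\beta)(E-1)+\frac\pi2b\tau E}$, since $|Y|=1$ at real rapidities. Altogether, the nuclear norm obeys
\beq
\|\Xi_{r,E}\|_1\le e^r(c_\beta E)^\tau\exp\Big[-E\Big(r-2\beta-\frac\pi2b\tau-\frac{c_0}\tau\log\frac2\beta\Big)\Big].
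\eeq
The region $0<H\le E_0$ is treated as a single piece with $t=\tau/E_0$, and is nuclear by the same factorisation. The vacuum component has rank one. Summing over $E$ and optimising $\tau$, we conclude that $\Xi_r$ is nuclear whenever
\beq
r>2\beta+\sqrt{2\pi c_0\,b\log(2/\beta)}.
\eeq

We may always take $\beta=1$. For the Ising model $b=|\alpha|$, and if $0<|\alpha|\le1$ we may take $\beta=\sqrt{|\alpha|}$. Fact (c) now applies, and cyclicity of the vacuum follows as explained in Appendix A.2. This proves our main result.

\begin{result}
Let $S(\theta)=S_0(\theta)e^{-i\alpha\sinh\theta}$, with $\alpha\le0$ and $S_0$ as in (\ref{S0}). There is a numerical constant $c$ such that, for all
\beq
r>r_0=2+c\sqrt{|\alpha|+b_0},
\eeq
the modular nuclearity condition holds, $\cA(0,r)$ is a type III factor, and the vacuum is cyclic and separating for it. For the Ising model with $0<|\alpha|\le1$, the same is true with
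\beq
r_0=c\sqrt{|\alpha|\log(2/|\alpha|)}.\label{r0}
\eeq
\end{result}

The theorem of Bostelmann and Cadamuro \cite[Thm.~5.4]{BC} covers every scattering function bounded in the physical strip. It shows that the form factors of each $A\in\cA(0,r)$ are meromorphic, have only kinematic poles in the interior of $\mathcal T_n$, and obey (\ref{W1})--(\ref{KRE}) with $\gamma=1$. They are therefore given by (\ref{general}).\footnote{Any further pole of $G_n$ would lie within the real hypersurfaces $\im\theta_{ij}\in2\pi\mathbb Z$, and hence on a hyperplane where $\theta_{ij}$ is a real constant modulo $2\pi i$. Square integrability excludes this.} For these solutions the series (\ref{C}) is bounded by $\|A\|^2$ even at zero distance. All multi-point functions exist and satisfy local commutativity.

\section{Conclusions and Outlook}

We have solved the form factor equations of generalised $\TTb$-deformed theories with one particle species and no bound states, within the usual class of meromorphic functions. Every undeformed solution extends to all values of the couplings. The couplings are distinguished only when locality is imposed.
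\begin{itemize}
\item For $\TTb$ with $\alpha>0$, and for any deformation involving finitely many higher spins, no non-trivial solution obeys the growth condition (\ref{growth}). The Ising model with $\alpha>0$ shows that two-point functions may converge nonetheless.
\item For negative couplings, the Ising two-point functions built on $\varphi$ converge at all distances. Their spectral measures are finite, so they have no anomalous short-distance exponent.
\item For $\TTb$ with $\alpha<0$, there are observables in bounded regions, enough to generate the whole Hilbert space. Hagedorn behaviour is thus compatible with exact locality above a finite length.
\end{itemize}
Several questions remain.

First, we have not shown that a minimal length is necessary. The scale (\ref{r0}) and the triviality of the lightlike algebras \cite{LS} suggest that it is. It would be interesting to prove a lower bound of order $\sqrt{|\alpha|}$, and to decide whether the logarithm can be removed.

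Second, our existence proof does not identify the data $g_n$ of any particular local operator. Conversely, we do not claim that the Pfaffian solutions of Section 3.2 define local fields, or that they are the only deformations of $\mu$, $\sigma$ and $\Theta$. A comparison with perturbation theory could narrow down the choice.

Finally, the nuclearity estimate uses the form of the amplitude only through (\ref{rho}). This suggests an extension to diagonal theories with several species. Bound states and non-diagonal scattering will need further ideas.

\appendix
\section{Two Auxiliary Arguments}

\subsection{The Trace Bound}

The Birman--Solomyak inequality \cite[Thm.~4.5]{Simon} states that $\|g_1(\theta)g_2(k)\|_1\le c\,\|g_1\|_*\|g_2\|_*$, where $\|g\|_*=\sum_{l\in\mathbb Z}\|g\|_{L^2(l,l+1)}$. For $\beta,q\le1$ we have
\beq
\|e^{-\beta\cosh\theta}\|_*\le2\sum_{l\ge0}e^{-\beta e^l/2}\le c\log\frac2\beta,\qquad \|e^{-q|k|}\|_*\le2\sum_{l\ge0}e^{-ql}\le\frac4q.
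\eeq
Hence $\|K\|_1\le c\,q^{-1}\log(2/\beta)$. Let $x_l$ be the singular values of $K$. Then $\|K^{\otimes n}_\varepsilon\|_1$ is their $n$th elementary symmetric function if $\varepsilon=-1$, and their $n$th complete symmetric function if $\varepsilon=1$. Therefore
\beq
\sum_n2^{n/2}\|K_\varepsilon^{\otimes n}\|_1=\prod_l\big(1-\varepsilon\sqrt2\,x_l\big)^{-\varepsilon}\le e^{3\|K\|_1}.
\eeq
For $\varepsilon=-1$ the inequality is immediate. For $\varepsilon=1$ we chose $\beta=1$, so $x_l\le e^{-1}$ and $-\log(1-\sqrt2x_l)\le\sqrt2x_l/(1-\sqrt2/e)\le3x_l$. Substituting $q=\pi\tau/(16E)$ gives (\ref{trace}).

\subsection{Cyclicity of the Vacuum}

The proof in \cite[Sec.~2]{Lechner}, which uses an argument of M\"uger \cite{Muger}, assumes nuclearity at all distances. It adapts to distances $r>r_0$ as follows (see also \cite{AL}). Let $0<x<y<z$ with $y-x>r_0$. By (c), $\cR_x'\vee\cR_y\cong\cR_x'\otimes\cR_y$. Under this isomorphism,
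\beq
\cA(0,y)'\cap\cA(x,z)'\cong(\cR_0'\otimes\cR_y)\cap(\cR_x'\otimes\cR_z)=\cR_0'\otimes\cR_z\cong\cA(0,z)'.
\eeq
Thus $\cA(0,y)$ and $\cA(x,z)$ generate $\cA(0,z)$. By iteration, for $r'>r_0$ the algebra generated by the translates of $\cA(0,r')$ contains every $\cA(0,z)$. By (c) it contains $\cR_0$, for which $\Omega$ is cyclic. The Reeh--Schlieder argument then shows that $\Omega$ is cyclic for $\cA(0,r)$ whenever $r>r'$. It is separating because $\cA(0,r)\subset\cR_0$.

\end{document}
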